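\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{pgraph}[theorem]{{}}
\newcommand\ptitle[1]{(\textbf{#1})\ }

\newcommand\F{\mathbb F}
\newcommand\bbZ{\mathbb Z}
\newcommand\G{\Lambda}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\gd{\mathfrak g}
\newcommand\hd{\mathfrak h}
\newcommand\fso{\mathfrak{so}}
\newcommand\fsu{\mathfrak{su}}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\sg{\sigma}
\newcommand\ph{\varphi}
\newcommand\ot{\otimes}
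\newcommand\Dlind{\Delta_{\mathrm{ind}}}
\newcommand\BCr{\mathrm{BC}_r}
\newcommand\Br{\mathrm{B}_r}
\newcommand\id{\mathrm{id}}
\newcommand\andd{\quad\text{and}\quad}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ad{ad}

\begin{document}

\title[Short roots and Lie tori]{Short Roots and the Structure of Lie Tori of Type $\BCr$, $r\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison and Benkart proved that, for $r\ge3$, the centreless Lie $\G$-tori of type $\BCr$ are the special unitary Lie algebras of certain graded hermitian forms over associative tori with involution. Their proof rests on the recognition theorem for $\BCr$-graded Lie algebras from the memoir of Allison, Benkart and Gao. We give a short direct proof, for every abelian group $\G$ and every field of characteristic $0$, that uses no recognition or coordinatization theorem. The short root spaces add up to a sum of natural $\fso_{2r}$-modules. Since $\fso_{2r}$ has only three independent invariant $4$-linear forms, the triple commutator on this sum is given by a single formula, from which the associative torus, its involution and the hermitian form can be read off. The same formula gives the bi-isomorphism theorem of Allison and Benkart and extends it to $r=2$.
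\end{abstract}

\maketitle
\tableofcontents

\section[Introduction]{INTRODUCTION}

In characteristic $0$, the finite-dimensional simple Lie algebras of relative type $\Br$ or $\BCr$, $r\ge 3$, all come from hermitian forms of Witt index $r$ \cite[Chap.~V]{S}. Allison and Benkart showed that Lie tori behave in the same way. Their structure theorem \cite[Thm.~6.3.1]{AB} identifies the centreless Lie $\G$-tori of type $\BCr$, $r\ge3$, with special unitary Lie algebras over associative tori with involution. Our purpose is to prove this theorem, in its full generality, starting from the axioms.

Lie tori are due to Yoshii \cite{Y1,Y2}; we work with the axioms of Neher \cite{N1}. They matter because all extended affine Lie algebras are built from centreless ones \cite{N2}. The structure theorem for the subclass of type $\Br$ goes back to \cite{AG} and \cite{Y1}.

The proof in \cite{AB}, which is the only one we know of for type $\BCr$, begins by quoting the recognition theorem \cite[Thm.~3.10]{ABG}. That theorem supplies the associative algebra, the involution and the hermitian form. It is obtained in Chapters 2 and 3 of \cite{ABG} by splitting the Lie algebra into four isotypic components for $\fso_{2r+1}$ and analysing the products between them. (Later accounts of $\mathrm{BC}$-graded Lie algebras, such as \cite{You} and \cite[\S3]{E}, also work with four components.) In \cite{AB} the external grading is then transferred to the coordinates one root space at a time, and the necessary properties of unitary Lie algebras are established with orthogonal bases and matrices.

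We look instead at a single isotypic component for the smaller algebra $\fso(V)=\fso_{2r}$. The sum $\cP$ of the short root spaces has the form $V\ot Y$, and a centreless Lie torus is determined by the product $[[\ ,\ ],\ ]$ on $\cP$. Invariance under $\fso(V)$, skew-symmetry and the Jacobi identity force this product to be given by formula \eqref{eq:triple} below, for certain \emph{operators} $\xi(u,v)$ on $Y$. The coordinate algebra is the span of these operators. So it is associative and graded by construction, and $Y$ is a graded module for it. Two applications of one inner derivation show that the span is closed under products and that $\xi$ is hermitian. The remaining root spaces and the zero weight space are never given coordinates. The properties of the unitary algebras also have short proofs, which need no basis of the anisotropic part.

We import only textbook facts about semisimple Lie algebras and orthogonal groups, listed in Section \ref{subsec:classical}. Several ideas are borrowed. Determining products by invariance under a split subalgebra is the method of \cite{S}, \cite{BZ} and \cite{ABG}; for its use with triple products on tensor products see \cite{BEM}. Recovering a Lie algebra from a triple product is Jacobson's standard embedding \cite{J}, and Lemma \ref{lem:inv} is a small case of the first fundamental theorem of invariant theory \cite{W}. The construction in Chapter \ref{sec:unitary}, the identities \eqref{eq:U1}, \eqref{eq:U2} and \eqref{eq:PP}, the direct check of the axioms in Section \ref{subsec:parta}, and the idea of using a trace to show that the centre vanishes are all in \cite{AB}. We prove what we need of them.

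Chapter \ref{sec:prelim} contains the definitions and two classical lemmas, and Chapter \ref{sec:unitary} treats unitary Lie algebras. In Chapter \ref{sec:main} we prove the structure theorem. As a by-product we obtain the bi-isomorphism theorem \cite[Thm.~6.6.1]{AB}, with $r\ge2$ in place of $r\ge3$. Chapter \ref{sec:conclude} has some closing remarks.

\section[Preliminaries]{PRELIMINARIES}
\label{sec:prelim}

Throughout the paper, \emph{$\F$ is a field of characteristic $0$, $\G$ is an arbitrary abelian group, and $r$ is a positive integer}.

\subsection{Associative tori and hermitian forms}\

Vector spaces, algebras and tensor products are over $\F$. Associative algebras are unital, and their modules are right modules. The \emph{support} of a graded space $X=\bigoplus_{\sg\in\G}X^\sg$ is $\supp X=\{\sg\mid X^\sg\ne0\}$. We call $X$ \emph{finely graded} if $\dim X^\sg\le1$ for all $\sg$.

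Let $L$ be a subgroup of $\G$. An \emph{associative $L$-torus with involution} is a finely graded associative algebra $\cA$ with support $L$ whose nonzero homogeneous elements are invertible, together with a degree-preserving involution $\al\mapsto\bar\al$. Note that $\cA^0=\F1$, and that $\bar\al=\pm\al$ for homogeneous $\al$.

A \emph{graded hermitian form} on a graded $\cA$-module $X$ is a bilinear map $\xi:X\times X\to\cA$ with
\[\xi(x,y\al)=\xi(x,y)\al,\qquad \xi(y,x)=\overline{\xi(x,y)},\qquad \xi(X^\sg,X^\tau)\subseteq\cA^{\sg+\tau}.\]
It is \emph{nondegenerate} if $X^\perp=0$, and \emph{anisotropic} if $\xi(x,x)\ne0$ for all homogeneous $x\neq0$. A \emph{Witt decomposition of index $r$} of a nondegenerate form is an orthogonal decomposition $X=H\perp Y$ into graded submodules such that $Y$ is anisotropic and $H=W_1\oplus W_2$, where each $W_k$ is a submodule with a homogeneous basis of $r$ elements and $\xi(W_k,W_k)=0$.

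\subsection{Lie tori of type $\BCr$}\

Let $Q=\bbZ\ep_1\oplus\dots\oplus\bbZ\ep_r$, with the dot product for which this basis is orthonormal. Put $J=\{\pm1,\dots,\pm r\}$ and $\ep_{-i}=-\ep_i$. The root system of type $\BCr$ is
\[\Delta=\{\ep_i\mid i\in J\}\cup\{\ep_i+\ep_j\mid i,j\in J,\ j\ne-i\}.\]
The $\ep_i$ are the \emph{short} roots. Removing the roots $2\ep_i$ leaves a root system $\Dlind$ of type $\Br$. We write $\langle\nu,\mu^\vee\rangle=2(\nu\cdot\mu)/(\mu\cdot\mu)$.

\begin{definition}
A \emph{Lie $\G$-torus of type $\BCr$} is a $(Q\times\G)$-graded Lie algebra $\cL=\bigoplus\cL_\mu^\sg$ with the following properties, where $\cL_\mu=\bigoplus_\sg\cL_\mu^\sg$ and $\cL^\sg=\bigoplus_\mu\cL_\mu^\sg$.
\begin{description}
\item[(LT1)] $\cL_\mu=0$ unless $\mu\in\Delta\cup\{0\}$.
\item[(LT2)] (i) $\cL_\mu^0\ne0$ for $\mu\in\Dlind$.\\
(ii) If $\mu\in\Delta$ and $\cL_\mu^\sg\ne0$, then $\cL_\mu^\sg=\F e$ and $\cL_{-\mu}^{-\sg}=\F f$, where $\ad[e,f]$ acts on each $\cL_\nu$ as the scalar $\langle\nu,\mu^\vee\rangle$.
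\item[(LT3)] The spaces $\cL_\mu$, $\mu\in\Delta$, generate $\cL$.
\item[(LT4)] The set $\{\sg\mid\cL^\sg\ne0\}$ generates $\G$.
\end{description}
It is \emph{centreless} if its centre is $0$. A \emph{bi-isomorphism} onto a $(Q\times\G')$-graded Lie algebra $\cL'$ is an algebra isomorphism $\psi$ for which there are group isomorphisms $\psi_{\rm rt}:Q\to Q$ and $\psi_{\rm ex}:\G\to\G'$ with $\psi(\cL_\mu^\sg)={\cL'}_{\psi_{\rm rt}(\mu)}^{\psi_{\rm ex}(\sg)}$.
\end{definition}

\begin{pgraph}\ptitle{Parity}\label{pg:parity}
If $\cL$ satisfies (LT1), the homomorphism $Q\to\bbZ/2\bbZ$ with $\ep_i\mapsto1$ grades $\cL$ by $\bbZ/2\bbZ$, and the odd part is $\cP=\bigoplus_{i\in J}\cL_{\ep_i}$. So $\cP$ is closed under the \emph{triple product} $[[\ ,\ ],\ ]$, and it generates the subalgebra $[\cP,\cP]\oplus\cP$.
\end{pgraph}

\subsection{Classical facts}\label{subsec:classical}\

Let $V$ be the vector space with basis $\{x_i\}_{i\in J}$ and symmetric bilinear form $(x_i,x_j)=\delta_{i,-j}$. Adjoin an orthogonal vector $v_0$ with $(v_0,v_0)=1$, and write $a\wedge b$ for the operator $c\mapsto(b,c)a-(a,c)b$. Then
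\[\gd=\fso(V\perp\F v_0)=\fso(V)\oplus(V\wedge v_0)\]
is split simple with root system $\Dlind$. Its Cartan subalgebra $\hd\subseteq\fso(V)$ is spanned by the $x_i\wedge x_{-i}$, and $x_i$ has weight $\ep_i$. For $T\in\fso(V)$ and $a,b\in V$,
\begin{equation}\label{eq:g}
[T,a\wedge v_0]=Ta\wedge v_0\andd[a\wedge v_0,b\wedge v_0]=-a\wedge b.
\end{equation}

We use three standard results; for the first two see \cite[Chap.~VIII, \S\S4, 7]{Bo}.
\begin{itemize}
\item[(1)] (Serre) If $\mu_1,\dots,\mu_r$ is a base of $\Dlind$ and $n_{lk}=\langle\mu_l,\mu_k^\vee\rangle$, then $\gd$ is presented by generators $e_k,f_k$ and the coroots $t_k\in\hd$, with the relations $[t_k,t_l]=0$, $[t_k,e_l]=n_{lk}e_l$, $[t_k,f_l]=-n_{lk}f_l$, $[e_k,f_l]=\delta_{kl}t_k$ and, for $k\ne l$, $(\ad e_k)^{1-n_{lk}}e_l=(\ad f_k)^{1-n_{lk}}f_l=0$.
\item[(2)] A finite-dimensional irreducible module for a split semisimple Lie algebra is determined by its highest weight, which is dominant, and its endomorphisms are scalars.
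\item[(3)] Over an algebraically closed field of characteristic $0$, an $\fso(V)$-invariant tensor is invariant under the connected group $\mathrm{SO}(V)$.
\end{itemize}

\begin{lemma}\label{lem:inv}
Let $r\ge3$, let $Y$ be a vector space, and let $\fso(V)$ act on $V\ot Y$ through the first factor. Every $\fso(V)$-equivariant trilinear map $\phi:V\times V\times V\to V\ot Y$ has the form
\[\phi(a,b,c)=(a,c)\,b\ot p+(b,c)\,a\ot q+(a,b)\,c\ot s\]
for unique $p,q,s\in Y$.
\end{lemma}

\begin{proof}
The coefficients are recovered by evaluating at the permutations of $(x_1,x_2,x_{-1})$, so they are unique. For existence we may assume that $Y=\F$ and that $\F$ is algebraically closed. Consider the values of the $\mathrm{SO}(V)$-invariant form $(\phi(a,b,c),d)$ on quadruples from an orthonormal basis $z_1,\dots,z_{2r}$. If some $z_i$ occurs an odd number of times, the value is $0$: change the signs of $z_i$ and of a basis vector that does not occur. Signed permutations of determinant $1$ show that the other values depend only on the pattern $ijij$, $ijji$, $iijj$ or $iiii$. After subtracting multiples of $(a,c)(b,d)$, $(b,c)(a,d)$ and $(a,b)(c,d)$, we are left with $\lambda\sum_ia_ib_ic_id_i$ in coordinates. Invariance under $z_1\wedge z_2$, evaluated at $(z_1,z_1,z_1,z_2)$, gives $\lambda=0$.
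\end{proof}

\begin{lemma}\label{lem:extend}
Let $\cL=[\cP,\cP]\oplus\cP$ and $\cL'=[\cP',\cP']\oplus\cP'$ be centreless Lie algebras in which $\cP$ and $\cP'$ are closed under the triple product. Any linear bijection $\ph:\cP\to\cP'$ that preserves the triple product extends to an isomorphism $\cL\to\cL'$.
\end{lemma}

\begin{proof}
Since $\cL$ is centreless and generated by $\cP$, a sum $\sum[p_k,q_k]$ with $p_k,q_k\in\cP$ vanishes if and only if $\sum[[p_k,q_k],p]=0$ for all $p\in\cP$. The same holds in $\cL'$. So $\sum[p_k,q_k]\mapsto\sum[\ph p_k,\ph q_k]$ extends $\ph$ to a well-defined linear bijection $\cL\to\cL'$. The elements $x$ with $\ph[x,y]=[\ph x,\ph y]$ for all $y\in\cL$ form a subalgebra, and it contains $\cP$.
\end{proof}

\section[Unitary Lie algebras]{UNITARY LIE ALGEBRAS}
\label{sec:unitary}

\subsection{The construction}\label{subsec:construct}\

The following hypotheses are those of \cite[6.1.1]{AB}, where $H$ and $Y$ are called $X_{\rm hyp}$ and $X_{\rm an}$. \emph{They are in force for the whole chapter.}

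\begin{assumptions}\label{ass}\
\begin{itemize}
\item[(H1)] $r\ge1$, and $\G$ is an abelian group.
\item[(H2)] $(\cA,-)$ is an associative $L$-torus with involution for a subgroup $L$ of $\G$.
\item[(H3)] $\xi:X\times X\to\cA$ is a nondegenerate graded hermitian form, each $X^\sg$ is finite-dimensional, and $X=H\perp Y$ is a Witt decomposition of index $r$.
\item[(H4)] $\supp H=L$; $\xi(v_0,v_0)=1$ for some $v_0\in Y^0$; and $Y$ is finely graded.
\item[(H5)] $\supp X$ generates $\G$.
\end{itemize}
\end{assumptions}

\begin{pgraph}\ptitle{The algebras $\cF$ and $\cS$}
For $x,y\in X$ define an $\cA$-linear operator on $X$ by $U(x,y)z=x\xi(y,z)-y\xi(x,z)$. It is skew with respect to $\xi$. Directly from the definition,
\begin{gather}
U(x,y)=-U(y,x),\qquad U(x\al,y)=U(x,y\bar\al),\label{eq:U1}\\
[T,U(x,y)]=U(Tx,y)+U(x,Ty)\label{eq:U2}
\end{gather}
for $\al\in\cA$ and every skew $\cA$-linear operator $T$. By \eqref{eq:U1}, $U(x\al,x)=0$ when $\bar\al=\al$. By \eqref{eq:U2}, the span $\cF=U(X,X)$ of the operators $U(x,y)$ is a Lie algebra. The \emph{special unitary Lie algebra} of $\xi$ is
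\[\cS=\fsu(X,\xi)=[\cF,\cF].\]
\end{pgraph}

\begin{pgraph}\ptitle{The gradings}\label{pg:gradings}
Since $\supp H=L$, we have $H\cong H^0\ot\cA$, and $\xi$ pairs $W_1^0$ nondegenerately with $W_2^0$. Dual bases of these spaces give an $\cA$-basis $\{x_i\}_{i\in J}$ of $H$ of degree $0$ with $\xi(x_i,x_j)=\delta_{i,-j}$. Fix any basis with these properties, and use it to identify $H^0$ with $V$.\footnote{A compatible basis in the sense of \cite[6.1.3]{AB} consists of such $x_i$, with $2r+1-i$ written for $-i$, together with a basis of $Y$. The latter plays no part in the gradings.}

Put $X_{\ep_i}=x_i\cA$ and $X_0=Y$. This grades $X$ by $Q\times\G$. For homogeneous $x$ and $y$, the operator $U(x,y)$ is homogeneous of degree $\deg x+\deg y$, so $\cF$ and $\cS$ are $(Q\times\G)$-graded. The element $h_i=U(x_i,x_{-i})$ acts on $X_\nu$, and hence on $\cF_\nu$, as the scalar $\nu\cdot\ep_i$. It follows that $\cS_\mu=\cF_\mu$ for $\mu\ne0$. These spaces vanish for $\mu\notin\Delta\cup\{0\}$, and by \eqref{eq:U1},
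\begin{equation}\label{eq:roots}
\cS_{\ep_i}^\sg=U(x_i,Y^\sg)\andd\cS_{\ep_i+\ep_j}^\sg=U(x_i\cA^\sg,x_j)\quad(j\ne-i).
\end{equation}
Because $U(x_i,v)x_{-i}=-v$ for $v\in Y$, we may identify the odd part $\cP=U(H,Y)$ of $\cS$ with $V\ot Y$ by
\[a\ot v=U(a,v).\]
\end{pgraph}

\subsection{Properties of $\cS$}\

For $x,y\in H$ and $u,v\in Y$ we have $U(x,u)y=-u\xi(x,y)$ and $U(x,u)v=x\xi(u,v)$. So \eqref{eq:U2} gives
\begin{equation}\label{eq:PP}
[U(x,u),U(y,v)]=-U(x\xi(u,v),y)-U(u\xi(x,y),v).
\end{equation}
In particular $h_i=-[U(x_i,v_0),U(x_{-i},v_0)]$ lies in $\cS$.

\begin{proposition}\label{prop:S}\
\begin{itemize}
\item[(a)] For $a,b,c\in V$ and $u,v,w\in Y$,
\begin{equation}\label{eq:triple}
\begin{split}
[[a\ot u,b\ot v],c\ot w]={}&(a,c)\,b\ot w\xi(u,v)-(b,c)\,a\ot w\xi(v,u)\\
&+(a,b)\,c\ot\big(v\xi(u,w)-u\xi(v,w)\big).
\end{split}
\end{equation}
\item[(b)] $\cS=[\cP,\cP]\oplus\cP$.
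\item[(c)] $\cS$ is centreless.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:PP}, the operator $T=[a\ot u,b\ot v]$ satisfies
\[Tc=(a,c)\,b\xi(v,u)-(b,c)\,a\xi(u,v),\qquad Tw=(a,b)\big(v\xi(u,w)-u\xi(v,w)\big).\]
Substitute these in $[T,U(c,w)]=U(Tc,w)+U(c,Tw)$ and use \eqref{eq:U1}.

(b) Let $\cF_H=U(H,H)$ and $\cF_Y=U(Y,Y)$, so that $\cF=\cF_H+\cF_Y+\cP$. By \eqref{eq:U2}, $\cF_H$ and $\cF_Y$ commute with each other and normalize $\cP$. Hence the subalgebra $\cB=[\cP,\cP]\oplus\cP$ of $\cS$ is an ideal of $\cF$. Taking $u=v=v_0$ in \eqref{eq:PP} gives $\cF_H\subseteq\cF_Y+\cB$. Taking $x=x_1$ and $y=x_{-1}$ gives $\cF_Y\subseteq\cF_H+\cB$. Therefore
\[\cS=[\cF,\cF]=[\cF_H+\cB,\ \cF_Y+\cB]\subseteq\cB.\]

(c) The centre is graded and commutes with the $h_i$. If it is nonzero, it therefore contains some $0\ne T\in\cS_0^\sg$, and $Tx_1=x_1\al$ with $\al\in\cA^\sg$. Since $T$ commutes with $\cP$, the subspace $\{x\in X\mid Tx=x\al\}$ is stable under $\cP$. It contains $x_1$, hence $U(x_{-1},Y)x_1=Y$, hence $U(x_i,v_0)Y=x_i\cA$. So $T$ is right multiplication by $\al$ on all of $X$. In particular $T$ is bijective and commutes with all $\cA$-linear operators. The image of an element of $\cF$ lies in a finitely generated submodule, so $\supp X$ meets only finitely many cosets of $L$.

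For an $\cA$-linear operator $R$ of $\G$-degree $0$, we can now define
\[t(R)=\sum_{\tau+L\in\G/L}\tr_\F(R|_{X^\tau}).\]
Each term depends only on the coset, because $R$ commutes with multiplication by homogeneous units of $\cA$. If $R$ and $R'$ are $\cA$-linear of degrees $-\rho$ and $\rho$, then $\tr(RR'|_{X^\tau})=\tr(R'R|_{X^{\tau+\rho}})$, so $t([R,R'])=0$. Write $T=\sum[R_k,R_k']$ with $R_k,R_k'\in\cF$ homogeneous of total degree $\sg$. Then $\id_X=\sum[T^{-1}R_k,R_k']$, so $t(\id_X)=0$. This is impossible, since $t(\id_X)$ is a positive integer.
\end{proof}

\section[The main theorems]{THE MAIN THEOREMS}
\label{sec:main}

\subsection{Statement of the structure theorem}

\begin{theorem}[\textbf{Structure theorem}; Allison and Benkart]\label{thm:structure}
Let $\F$ be a field of characteristic $0$ and let $\G$ be an abelian group.
\begin{itemize}
\item[(a)] If $r\ge1$ and Assumptions \ref{ass} hold, then $\fsu(X,\xi)$, graded as in \ref{pg:gradings}, is a centreless Lie $\G$-torus of type $\BCr$.
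\item[(b)] If $r\ge3$, then every centreless Lie $\G$-torus of type $\BCr$ is bi-isomorphic to one of the algebras in \textup{(a)}.
\end{itemize}
\end{theorem}

\subsection{Proof of part (a)}\label{subsec:parta}\

We saw in \ref{pg:gradings} that (LT1) holds. Proposition \ref{prop:S} gives (LT3) and shows that $\cS$ is centreless. The operators $U(x_i,v_0)$ and $U(x_i,x_j)$, $j\ne\pm i$, do not kill $x_{-i}$, so (LT2)(i) holds. Since $\supp H=L=\supp(v_0\cA)$, we have $\supp X=\supp Y=\supp\cS_{\ep_1}$, and (LT4) follows from (H5).

It remains to check (LT2)(ii). By \eqref{eq:roots}, each $\cS_\mu^\sg$ with $\mu\in\Delta$ has dimension at most~$1$. Suppose that it is nonzero. It suffices to show that $[\cS_\mu^\sg,\cS_{-\mu}^{-\sg}]$ contains $h_i$ if $\mu=\ep_i$, and $h_i+h_j$ if $\mu=\ep_i+\ep_j$, since that element acts on $\cS_\nu$ as $\nu\cdot\mu$.

If $\mu=\ep_i$, take $0\ne v\in Y^\sg$. Then $\gamma=\xi(v,v)\in\cA^{2\sg}$ is symmetric and invertible, and \eqref{eq:PP} gives
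\[[U(x_i,v),U(x_{-i},v\gamma^{-1})]=-h_i-U(v,v\gamma^{-1})=-h_i.\]
If $\mu=\ep_i+\ep_j$, take $0\ne T=U(x_i\al,x_j)$ with $\al\in\cA^\sg$. When $i=j$, the condition $T\neq0$ forces $\bar\al=-\al$. With $m=1+\delta_{ij}$ we therefore have $T(x_{-j}\al^{-1})=mx_i$ and $Tx_{-i}=-mx_j\bar\al$. By \eqref{eq:U2} and \eqref{eq:U1},
\[[T,U(x_{-j}\al^{-1},x_{-i})]=mU(x_i,x_{-i})-mU(x_{-j}\al^{-1},x_j\bar\al)=m(h_i+h_j).\]
This proves (a). \qed

\subsection{Proof of part (b)}\label{subsec:partb}\

In this section, \emph{$\cL$ is a centreless Lie $\G$-torus of type $\BCr$ with $r\ge3$}, and $\cP=\bigoplus_{i\in J}\cL_{\ep_i}$.

\begin{pgraph}\ptitle{$\cP$ generates $\cL$}\label{pg:gen}
Let $x\in\cL_{\ep_i+\ep_j}$ with $j\ne-i$, and take $e\in\cL_{\ep_j}^0$ and $f\in\cL_{-\ep_j}^0$ as in (LT2). Then $[e,x]=0$ by (LT1). So $[e,[f,x]]=[[e,f],x]$, which is $2x$ or $4x$. Thus $x\in[\cP,\cP]$, and (LT3) and \ref{pg:parity} give
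\[\cL=[\cP,\cP]\oplus\cP.\]
\end{pgraph}

\begin{pgraph}\ptitle{The space $Y$}\label{pg:Y}
We first embed $\gd$ in $\cL^0$ in the usual way (compare \cite{N1}). For the simple roots $\mu_k$ of $\Dlind$, take $e_k\in\cL_{\mu_k}^0$ and $f_k\in\cL_{-\mu_k}^0$ as in (LT2), and put $t_k=[e_k,f_k]$. If $k\ne l$, then neither $\mu_l-\mu_k$ nor its reflection $\mu_l+(1-n_{lk})\mu_k$ lies in $\Delta\cup\{0\}$. So Serre's relations follow from (LT1) and (LT2). As $\gd$ is simple, we may regard it as a subalgebra of $\cL^0$, and $\cL_\nu$ is then the $\nu$-weight space of $\hd$.

The subalgebra $\fso(V)$ is even, so each $\cP^\sg$ is an $\fso(V)$-module, of dimension at most $2r$. Its weights are among the $\ep_i$, and of these only $\ep_1$ is dominant. Any irreducible submodule is therefore isomorphic to $V$, so $\cP^\sg=0$ or $\cP^\sg\cong V$. Hence there is a finely graded space $Y$ and an identification of $\fso(V)$-modules
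\[\cP=V\ot Y,\qquad\text{with}\quad\cL_{\ep_i}^\sg=x_i\ot Y^\sg.\]
Since $\cP^0=V\wedge v_0$, we may take $Y^0=\F v_0$ and $a\ot v_0=a\wedge v_0$. By \eqref{eq:g},
\begin{equation}\label{eq:unit}
[[a\ot v_0,b\ot v_0],c\ot w]=-(a\wedge b)c\ot w.
\end{equation}
\end{pgraph}

\begin{pgraph}\ptitle{The triple product}\label{pg:triple}
The algebra $\fso(V)$ acts on $\cL$ by derivations. So Lemma \ref{lem:inv}, applied for fixed $u,v,w\in Y$, gives unique trilinear maps $p,q,s:Y^3\to Y$ with
\begin{multline*}
[[a\ot u,b\ot v],c\ot w]\\
=(a,c)\,b\ot p(u,v,w)+(b,c)\,a\ot q(u,v,w)+(a,b)\,c\ot s(u,v,w).
\end{multline*}
Skew-symmetry of the inner bracket gives $q(u,v,w)=-p(v,u,w)$. The coefficient of $(a,b)c$ in the Jacobi identity gives
\[s(u,v,w)+p(v,w,u)+q(w,u,v)=0,\]
so $s(u,v,w)=p(u,w,v)-p(v,w,u)$. We write linear operators on $Y$ on the right, and \emph{define} the operator $\xi(u,v)$ by
\[w\,\xi(u,v)=p(u,v,w).\]
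Then the triple product on $\cP$ is given by formula \eqref{eq:triple}. In particular,
\begin{equation}\label{eq:special}
[[a\ot u,b\ot v],c\ot w]=(a,c)\,b\ot w\xi(u,v)\qquad\text{if }(a,b)=(b,c)=0.
\end{equation}
Taking $(a,b,c)=(x_1,x_2,x_{-1})$ here, we see that the operators in $\xi(Y^\sg,Y^\tau)$ are homogeneous of degree $\sg+\tau$, and by \eqref{eq:unit} that $\xi(v_0,v_0)=1$.
\end{pgraph}

\begin{pgraph}\ptitle{$\xi$ is a hermitian form}\label{pg:herm}
Let $\cA$ be the span of the operators $\xi(u,v)$. Fix $y,z\in Y$, and put $\al=\xi(y,z)$ and $\al'=\xi(z,y)$. By \eqref{eq:triple}, the derivation $D=\ad[x_1\ot y,x_2\ot z]$ satisfies
\[D(x_{-1}\ot w)=x_2\ot w\al,\qquad D(x_{-2}\ot w)=-x_1\ot w\al',\qquad D(x_{\pm3}\ot w)=0.\]
Apply $D$ to the following two instances of \eqref{eq:special}:
\begin{align*}
[[x_3\ot u,x_{-1}\ot v],x_{-3}\ot w]&=x_{-1}\ot w\xi(u,v),\\
[[x_{-1}\ot u,x_3\ot v],x_{-2}\ot w]&=0.
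\end{align*}
By \eqref{eq:special} again, the results are $x_2\ot w\xi(u,v\al)=x_2\ot w\xi(u,v)\al$ and $x_3\ot\big(w\xi(u\al,v)-w\al'\xi(u,v)\big)=0$. That is,
\begin{equation}\label{eq:sesq}
\xi(u,v\al)=\xi(u,v)\al\andd\xi(u\al,v)=\al'\xi(u,v).
\end{equation}
The first identity shows that $\cA$ is closed under products. So $\cA$ is a unital graded associative algebra, and $Y$ is a graded $\cA$-module.

Define a degree-preserving linear map on $\cA$ by $\bar\beta=\xi(v_0\beta,v_0)$. The second identity with $u=v=v_0$ says that $\overline{\xi(y,z)}=\xi(z,y)$. Hence $\bar{\bar\beta}=\beta$, and by linearity \eqref{eq:sesq} holds for all $\al\in\cA$ with $\al'=\bar\al$. Finally,
\[\overline{\al\beta}=\xi(v_0\al\beta,v_0)=\bar\beta\,\xi(v_0\al,v_0)=\bar\beta\bar\al.\]
So ``$-$'' is an involution, and $\xi$ is a graded hermitian form on $Y$.
\end{pgraph}

\begin{pgraph}\ptitle{$\xi$ is anisotropic and $\cA$ is a torus}\label{pg:torus}
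Let $0\ne v\in Y^\sg$. By (LT2)(ii), there is $u\in Y^{-\sg}$ such that $[x_1\ot v,x_{-1}\ot u]$ acts as $0$ on $x_2\ot Y$ and as $-1$ on $x_1\ot Y$. By \eqref{eq:triple}, these two conditions give in turn
\[u\xi(v,w)=v\xi(u,w)\ \text{ for all }w\in Y,\andd\xi(u,v)=1.\]
Taking $w=v$, we get $u\xi(v,v)=v$. Thus $\xi(v,v)\ne0$.

Since $\xi(v_0,v_0\al)=\al$, the degree-preserving map $\al\mapsto v_0\al$ embeds $\cA$ in $Y$. So $\cA$ is finely graded. If $\al\ne0$ is homogeneous, the preceding paragraph with $v=v_0\al$ gives $\xi(u,v_0)\al=1$. This left inverse of $\al$ is homogeneous, so it has a left inverse too, and therefore $\al$ is invertible. It follows that $L=\supp\cA$ is a subgroup of $\G$ and that $(\cA,-)$ is an associative $L$-torus with involution.
\end{pgraph}

\begin{pgraph}\ptitle{Conclusion of the proof}
Let $H=V\ot\cA$, with $V$ in degree $0$ and $\xi(a\ot\al,b\ot\beta)=(a,b)\bar\al\beta$, and let $X=H\perp Y$. The form is nondegenerate on $H$. It is also nondegenerate on $Y$, because its radical is graded and $Y$ is anisotropic. So (H1)--(H4) hold, with $W_1=\sum_{i>0}x_i\ot\cA$ and $W_2=\sum_{i<0}x_i\ot\cA$. Condition (H5) follows from (LT4) and \ref{pg:gen}.

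By Proposition \ref{prop:S}, \ref{pg:gen} and \ref{pg:triple}, both $\fsu(X,\xi)$ and $\cL$ are centreless and generated by their odd part, which in each case is $V\ot Y$ with the triple product \eqref{eq:triple}. By Lemma \ref{lem:extend}, the identity map of $V\ot Y$ extends to an isomorphism $\cL\to\fsu(X,\xi)$. It preserves the $(Q\times\G)$-degrees of the generators, and so of all homogeneous elements. This proves (b). \qed
\end{pgraph}

\subsection{The bi-isomorphism theorem}\

Formula \eqref{eq:triple} also tells us when two of these algebras are bi-isomorphic. Part (b) of the next theorem is proved in \cite{AB} for $r\ge3$.

\begin{theorem}[\textbf{Bi-isomorphism theorem}]\label{thm:bi}
Let $\cF,\cS$ and $\cF',\cS'$ be constructed as in Section \ref{subsec:construct} from data $(\G,L,\cA,X,\xi)$ and $(\G',L',\cA',X',\xi')$ with the same $r$. Consider triples consisting of a linear bijection $\theta:X\to X'$, an isomorphism $\theta_1:\cA\to\cA'$ of algebras with involution, and a group isomorphism $\theta_2:\G\to\G'$ such that
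\begin{gather*}
\theta(x\al)=\theta(x)\theta_1(\al),\qquad\theta_1(\xi(x,y))=\xi'(\theta x,\theta y),\\
\theta_1(\cA^\sg)={\cA'}^{\theta_2(\sg)},\qquad\theta(X^\sg)={X'}^{\theta_2(\sg)}.
\end{gather*}
\begin{itemize}
\item[(a)] If such a triple exists, then $\theta_2(L)=L'$, and $\cF$ and $\cS$ are bi-isomorphic to $\cF'$ and $\cS'$ respectively.
\item[(b)] If $r\ge2$ and $\cS$ is bi-isomorphic to $\cS'$, then such a triple exists.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Comparing the supports of $\cA$ and $\cA'$ gives $\theta_2(L)=L'$. The bases $\{\theta x_i,\theta v_0\}$ and $\{x_i',v_0'\}$ of ${X'}^0$ have the same Gram matrix, so an isometry of ${X'}^0$ takes the first to the second. It extends to a graded $\cA'$-linear isometry of $X'$, because $X'$ is the orthogonal sum of ${X'}^0\cA'\cong{X'}^0\ot\cA'$ and $\bigoplus_{\sg\notin L'}{X'}^\sg$. We may thus assume that $\theta x_i=x_i'$, so that $\theta H=H'$ and $\theta Y=Y'$. Conjugation by $\theta$ takes $U(x,y)$ to $U(\theta x,\theta y)$, and gives both bi-isomorphisms.

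(b) Let $\psi:\cS\to\cS'$ be a bi-isomorphism. The set $\Dlind$ consists of the $\mu\notin2Q$ with $\cS_\mu\ne0$, and likewise for $\cS'$. So $\psi_{\rm rt}$ is an automorphism of the irreducible root system $\Dlind$ and permutes its short roots. Hence $\psi(V\ot Y)=V\ot Y'$. In degree $0$ we have $\psi(a\ot v_0)=ga\ot v_0'$ for some $g\in\mathrm{GL}(V)$. Equation \eqref{eq:unit}, being a case of \eqref{eq:triple}, holds in $\cS$ and $\cS'$. With $w=v_0$ it gives
\[(a,c)\,gb-(b,c)\,ga=(ga,gc)\,gb-(gb,gc)\,ga,\]
so $g$ is an isometry. Therefore $(g^{-1}\ot\id)\psi:V\ot Y\to V\ot Y'$ preserves the triple product and sends $a\ot v_0$ to $a\ot v_0'$. By \eqref{eq:unit} it commutes with $\fso(V)$. As $r\ge2$, it equals $\id\ot\theta$ for a linear bijection $\theta:Y\to Y'$, which sends $v_0$ to $v_0'$ and changes degrees by $\theta_2=\psi_{\rm ex}$. Now \eqref{eq:triple} at $(a,b,c)=(x_1,x_2,x_{-1})$ gives
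\[\theta(w\xi(u,v))=\theta(w)\,\xi'(\theta u,\theta v).\]
The algebras $\cA=\xi(Y,Y)$ and $\cA'=\xi'(Y',Y')$ act faithfully on $Y$ and $Y'$. So conjugation by $\theta$ is an isomorphism $\theta_1:\cA\to\cA'$ with $\theta_1(\xi(u,v))=\xi'(\theta u,\theta v)$. This equation shows that $\theta_1$ respects the involutions and changes degrees by $\theta_2$. Finally, extend $\theta$ to $X$ by $\theta(x_i\al)=x_i'\theta_1(\al)$.
\end{proof}

\section[Conclusions]{CONCLUSIONS}
\label{sec:conclude}

\subsection{Remarks}

\begin{remark}
The identities \eqref{eq:sesq} say that the product $w\xi(u,v)$ makes $Y$ an associative triple system of the second kind in the sense of Loos \cite{L}. The passage to $(\cA,-)$ in \ref{pg:herm} is the familiar one from such a system to its algebra of right multiplications.
\end{remark}

\begin{remark}
Section \ref{subsec:partb} needs $r\ge3$, rather than $r\ge2$, at two points. Lemma \ref{lem:inv} fails for $\dim V=4$, where the determinant is a fourth invariant, and \ref{pg:herm} uses the vectors $x_{\pm3}$.
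\end{remark}

\begin{remark}
For $\G\cong\bbZ^n$ and $(\F^\times)^2=\F^\times$, Allison and Benkart deduce from the structure and bi-isomorphism theorems a classification by quadratic forms over $\bbZ/2\bbZ$ \cite[\S7.2]{AB}. We have not repeated that deduction. With Theorems \ref{thm:structure} and \ref{thm:bi} proved as above, it too is independent of \cite{ABG}.
\end{remark}

\end{document}
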